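\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\mup}{\mu_{p^\infty}}
\newcommand{\Pit}{\Pi_{\mathrm{tor}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Deformation rings and absolute Galois groups of $p$-adic fields with infinite residue field}
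\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a complete discretely valued field of characteristic $0$ with infinite perfect residue field $k$ of characteristic $p>2$. We prove that the deformation ring of every mod $p$ representation of $\Gal(\bar K/K)$ is flat and reduced, and that its components are factorial and are classified by the determinant. Its semi-stable points are Zariski dense if and only if $k$ is algebraic over $\bF_p$. For countable $k$, we also prove that $\Gal(\bar K/K)$ is determined by its tame quotient, with its inertia subgroup and its action on roots of unity. This is the analogue of the theorem of Jannsen and Wingberg.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an odd prime $p$. Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$, and put $\cG_K=\Gal(\bar K/K)$. Let $\cO$ be the ring of integers of a finite extension $E/\bQ_p$, with uniformizer $\varpi$ and residue field $\bF$. Write $\cC$ for the category of profinite local $\cO$-algebras with residue field $\bF$.

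The lifts of a continuous representation $\bar\rho:\cG_K\to\GL_d(\bF)$ to rings in $\cC$ are classified by a framed deformation ring $R\in\cC$ (\cite{dSL}). If $\bar\rho$ is absolutely irreducible, $R$ may also be taken to be the unframed universal ring; our statements and proofs apply to both.

The potentially semi-stable representations of a given Hodge--Tate type and Galois type form a closed subspace of $\operatorname{Spec}R$. This was proved by Kisin \cite{Kis} for finite $k$, and by Moon \cite{Moo} for arbitrary $k$ and absolutely irreducible $\bar\rho$. For infinite $k$ the ring $R$ is not noetherian, and the obstruction space can have infinite dimension. Moon's theorem leaves open what the ambient space looks like, and how much of it is filled by the semi-stable loci. We answer both questions.

Let $\Pit$ be the torsion subgroup of the maximal abelian pro-$p$ quotient $\Pi$ of $\cG_K$. It is closed and has finite exponent (Lemma \ref{lem:ab}).\\

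\noindent\textbf{Theorem A.} \emph{Suppose that $k$ is infinite, and let $\bar\rho$ be arbitrary.}
\begin{enumerate}
\item \emph{$R$ is reduced and $\cO$-flat. Every deformation over a finite ring $A\in\cC$ lifts to a reduced finite flat $\cO$-algebra surjecting onto $A$.}
\item \emph{Let $\psi:\cG_K\to\cO^\times$ be a continuous lift of $\det\bar\rho$. The quotient $R^\psi$ with determinant $\psi$ is $\cO$-flat, and $R^\psi$ and $R^\psi/\varpi$ are factorial domains.}
\item \emph{Suppose that $\cO$ contains the roots of unity of order the exponent of $\Pit$. The determinant gives a bijection between the minimal closed prime ideals of $R$ and the continuous characters $\eta:\Pit\to\cO^\times$. The corresponding quotients $R_\eta$ are $\cO$-flat, and $R_\eta$ and $R_\eta/\varpi$ are factorial.}
\end{enumerate}

By a \emph{point} of $R$ we mean a continuous $\cO$-algebra map to the ring of integers of a finite extension of $E$.\\

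\noindent\textbf{Theorem B.} \emph{If $k$ is algebraic over $\bF_p$, then the crystalline points are Zariski dense in $\operatorname{Spec}R$. Otherwise the semi-stable points, of all Hodge--Tate types together, are not Zariski dense.}\\

The method behind Theorem A also determines $\cG_K$ itself. Let $K^t$ denote the maximal tamely ramified extension of $K$.\\

\noindent\textbf{Theorem C.} \emph{Let $K$ and $K'$ be fields as above with countably infinite residue fields. Suppose that an isomorphism $\Gal(K^t/K)\cong\Gal(K'^t/K')$ matches the inertia subgroups and makes the modules $\mup(K^t)$ and $\mup(K'^t)$ isomorphic. Then it lifts to an isomorphism $\cG_K\cong\cG_{K'}$.}\\

Thus $\cG_K$ does not determine the ramification index. For example, for countably infinite $k$, the fields $W(k)[\frac1p](\sqrt[e]{-p})$ with $p\nmid e$ and $e\equiv1\bmod(p-1)$ all have the same absolute Galois group.

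For finite $k$, flatness, normality and the description of the components were proved by B\"ockle, Iyengar and Pa\v{s}k\=unas \cite{BIP1}. They also obtained factoriality for absolutely irreducible $\bar\rho$, with one exception. Their proof rests on dimension estimates for noetherian rings and on the Euler characteristic formula, neither of which is available for infinite $k$. The first half of Theorem B is a consequence of their density theorem \cite{BIP2}.

The structure of $\cG_K$ for finite $k$ was found by Jannsen and Wingberg \cite{JW}, following Koch \cite{Koc}. Their invariants are those of Theorem C together with $[K:\bQ_p]$. The closest results we know in infinite rank concern a special class of pro-$p$ groups: Labute \cite{Lab} classified Demushkin groups of countable rank, and Min\'a\v{c} and Ware \cite{MW} studied their realization as Galois groups.

Our results rest on the following solution of embedding problems. Commutator subgroups are always taken to be closed.\\

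\noindent\textbf{Theorem D.} \emph{Suppose that $k$ is infinite. Let $H$ be a profinite group and $N$ a closed normal pro-$p$ subgroup with $N/[N,N]$ finite. Let $\alpha:\cG_K\to H/N$ be a continuous homomorphism under which inertia has topologically finitely generated image. If $\alpha$ lifts to $H/[N,N]$, then it lifts to a continuous homomorphism $\cG_K\to H$ under which the image of inertia contains $N$.}\\

For $p$-extensions of a finite extension of $\bQ_p$, a reduction to abelian kernels under additional hypotheses is due to Lur'e; see \cite[Chapter 4]{ILF} and \cite{Win}.

The main difficulty in Theorem D is a quadratic equation $a\wedge a=b$ in Galois cohomology. In coordinates it asks for a rational point on a variety over $k$, and $k$ is an arbitrary infinite perfect field. In Section \ref{sec:2} we use the unit filtration to replace it by a sequence of linear Artin--Schreier equations, which we can solve. Section \ref{sec:3} proves Theorems D and C. In Section \ref{sec:4} we lift every finite deformation to an explicit factorial complete intersection, and deduce Theorems A and B.

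We do not decide whether the potentially semi-stable points of all Galois types together are dense when $k$ is transcendental over $\bF_p$.

\section{Galois Cohomology and Cup Product}\label{sec:2}

From now on $k$ is infinite. Write $\Gamma=\cG_K$, let $I\supset P$ be the inertia and wild inertia subgroups, and put $\cG_k=\Gamma/I$. Let $\chi$ be the $p$-adic cyclotomic character. Homomorphisms of profinite groups are continuous. Unless stated otherwise, a \emph{module} is a finite $\Gamma$-module of $p$-power order.

\subsection{Cohomology in Degree Two}

The groups $\cG_k$ and $I$ have $p$-cohomological dimension at most $1$ (\cite[II.2.2, II.3.3]{Se2}). Hence $H^2(\Gamma,-)$ is right exact on $p$-primary modules, and corestriction is surjective in degree $2$. If $L/K$ is finite with residue field $l$, the valuation gives Witt's isomorphism (\cite[XII.3]{Se1})
\begin{equation}\label{eq:witt}
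H^2(\cG_L,\mu_{p^n})=\Br(L)[p^n]\cong H^1(\cG_l,\bZ/p^n).
\end{equation}

For a module $M$, let $M^\flat$ be its largest quotient on which $I$ acts through $\chi$. For a discrete $p$-primary $\cG_k$-module $U$, possibly infinite, Kummer theory and the valuation give a natural map
\[
v:H^1(I,U(1))=U\otimes(K^{\mathrm{ur}})^\times\to U.
\]
The higher cohomology of $I$ vanishes, so $v$ defines a natural morphism of complexes $\mathrm{R}H^0(I,U(1))\to U[-1]$ in the derived category of $\cG_k$-modules. This induces the residue maps
\[
\partial:H^i(\Gamma,U(1))\to H^{i-1}(\cG_k,U).
\]
Up to sign, they commute with connecting maps and with cup product by classes from $\cG_k$. For $i=1$, the map $\partial$ is restriction to $I$ followed by $v$.

\begin{lem}\label{lem:h2}
\begin{enumerate}
\item $H^2(\Gamma,M)\to H^2(\Gamma,M^\flat)$ is an isomorphism for every module $M$.
\item $\partial:H^2(\Gamma,U(1))\to H^1(\cG_k,U)$ is an isomorphism for every $U$.
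\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M'=\ker(M\to M^\flat)$. By right exactness, it suffices to show that $H^2(\Gamma,M')\to H^2(\Gamma,M)$ is zero. Let $p^n$ kill $M$, and let $L/K$ be a finite Galois extension splitting $M$ and $\mu_{p^n}$. By right exactness and the surjectivity of corestriction, the image of our map is generated by the classes $\cores(\gamma\otimes(\sigma-1)m)$ with $\gamma\in\Br(L)[p^n]$, $\sigma\in I$ and $m\in M(-1)$. By (\ref{eq:witt}), $\sigma$ fixes $\gamma$. So such a class equals $\cores((\sigma-1)(\gamma\otimes m))=0$.

(2) Cup product with the Kummer class of a uniformizer is, up to sign, a section $H^1(\cG_k,U)\to H^2(\Gamma,U(1))$ of $\partial$. It is surjective for $U=\bZ/p^n[\cG_k/\cG_l]$, by Shapiro's lemma and (\ref{eq:witt}). Every $U$ is a quotient of a direct sum of these, so the section is always surjective by right exactness.
\end{proof}

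\subsection{Hilbert Pairing}\label{sec:hilbert}

Let $L/K$ be a finite extension containing a primitive $p$-th root of unity $\zeta$. Denote its normalized valuation, maximal ideal and residue field by $v_L$, $\fm=(\pi)$ and $l$. Put
\[
e=\frac{p\,v_L(p)}{p-1}=p\,v_L(\zeta-1),\qquad V=L^\times/L^{\times p},\qquad \wp(t)=t^p-t.
\]
Let $V^0=V$, and let $V^i$ be the image of $1+\fm^i$ for $i\geq1$. We recall the graded pieces (\cite[I.5]{FV}). We have $\gr^0V=\bZ/p$. For $0<i<e$, the group $\gr^iV$ is $\fm^i/\fm^{i+1}$ if $p\nmid i$, and is zero if $p\mid i$. Finally $V^{e+1}=0$, and $V^e$ is the group of unramified classes. It is identified with $l/\wp l$ by $1+(\zeta-1)^pt\mapsto\bar t$.

Cup product gives a pairing $(\ ,\ ):V\times V\to\Br(L)[p]\cong l/\wp l$, with $(w,u)=\pm v_L(w)u$ for $u\in V^e$. For nonzero $x,y\in\fm$, the Steinberg relation for $x(1-y)/(x-1)$ gives the standard identity
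\[
(1-y,1-x)=\Big(\frac{x(1-y)}{1-x},\,1-xy\Big)
\]
(cf.\ \cite[\S4]{BK}). It follows that $(V^i,V^j)=0$ for $i+j>e$. It also follows that, for $0<i<e$ with $p\nmid i$, the induced pairing $\gr^iV\times\gr^{e-i}V\to l/\wp l$ has the form
\begin{equation}\label{eq:graded}
(s\pi^i,t\pi^{e-i})\mapsto u_ist\qquad\text{for some }u_i\in l^\times.
\end{equation}

\begin{lem}\label{lem:as}
Let $c_1,\dots,c_s\in l$ be linearly independent over $\bF_p$. The map $l\to(l/\wp l)^s$, $t\mapsto(c_jt)_j$, is surjective. Its kernel contains $f(l)$ for some nonzero additive polynomial $f$ over $l$.
\end{lem}

\begin{proof}
The case $s=0$ is clear. In general, rescale so that $c_1=1$. The first coordinate can be prescribed, and it does not change if we add $\wp(u)$ to $t$. For $j\geq2$ we have $c_j\wp(u)\equiv(c_j^{1/p}-c_j)u\bmod\wp l$. The elements $c_j^{1/p}-c_j$ with $j\geq2$ are linearly independent, because $c\mapsto c^{1/p}-c$ has kernel $\bF_p$. Both assertions follow by induction.
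\end{proof}

\begin{lem}\label{lem:dual}
Let $X\subset V$ be a finite subgroup, and let $X^\perp$ be its orthogonal.
\begin{enumerate}
\item For $1\leq i\leq e+1$, the map $V^i\to\Hom(X/(X\cap V^{e+1-i}),l/\wp l)$ is surjective.
\item If $0<i<e$ and $p\nmid i$, the image of $V^i\cap X^\perp$ in $\gr^iV$ contains $f(l)\pi^i$ for some nonzero additive polynomial $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Give $X$ the induced filtration. For $1\leq i\leq e$, the map
\[
\gr^iV\to\Hom(\gr^{e-i}X,l/\wp l)
\]
is surjective. For $i=e$ this follows from the formula for unramified classes. For $i<e$ divisible by $p$ the target is zero. For $p\nmid i$ it follows from (\ref{eq:graded}) and Lemma \ref{lem:as}. This proves (1) by descending induction on $i$.

For (2), lift an element of the kernel of this map to $V^i$. The lift is orthogonal to $X\cap V^{e-i}$. By (1), it can be changed by an element of $V^{i+1}$ so as to lie in $X^\perp$. Now apply the second part of Lemma \ref{lem:as}.
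\end{proof}

\subsection{Class with Prescribed Square}

For a module $M$ killed by $p$, cup product induces a symmetric pairing $(a,a')\mapsto a\wedge a'$ from $H^1(\Gamma,M)$ to $H^2(\Gamma,\bigwedge^2M)$. This subsection is devoted to the following result.

\begin{prop}\label{prop:square}
Let $\tilde M\to M$ be a surjection of modules with $pM=0$, and let $b\in H^2(\Gamma,\bigwedge^2M)$. Let $I^\circ\subset I$ be a closed normal subgroup of $\Gamma$ which acts trivially on $M$, with $I/I^\circ$ topologically finitely generated. Then some class in $H^1(\Gamma,\tilde M)$ has an image $a\in H^1(\Gamma,M)$ satisfying
\[
a\wedge a=b\qquad\text{and}\qquad a(I^\circ)=M.
\]
\end{prop}

Choose a composition series $0=M_0\subset\dots\subset M_r=M$. Put $S_j=M_j/M_{j-1}$, and let $\tilde M_j\subset\tilde M$ be the preimage of $M_j$. The normal pro-$p$ subgroup $P$ acts trivially on simple modules. Hence there is a finite tame Galois extension $L/K$ containing $\zeta$ which splits all the $S_j$, and also the modules of coinvariants $M_P$ and $\tilde M_j(-1)_P$. Put $G=\Gal(L/K)$, and use the notation of Section \ref{sec:hilbert} for $L$.

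For a finite $\bF_p[G]$-module $T$ we have $H^1(\cG_L,T)=V\otimes T(-1)$. The restriction of a class $x\in H^1(\Gamma,T)$ is therefore a $G$-equivariant map $T(-1)^\vee\to V$. We denote its image by $\supp(x)$.

\begin{lem}\label{lem:sigma}
There is a finite $G$-stable subgroup $\Sigma\subset V$ with the following properties.
\begin{enumerate}
\item For all $j$ and all $w\in\Sigma^\perp\otimes S_j(-1)$, the class $\cores(w)\in H^1(\Gamma,S_j)$ lifts to $H^1(\Gamma,\tilde M_j)$.
\item Every class in $V=\Hom(\cG_L,\mu_p)$ which vanishes on $I^\circ\cap\cG_L$ lies in $\Sigma+V^e$.
\end{enumerate}
\end{lem}

\begin{proof}
Both properties persist when $\Sigma$ is enlarged, so we may treat them separately, and treat one $j$ at a time.

Put $Z=\tilde M_{j-1}$, and form $Z^\flat$ over $L$. By the choice of $L$, it is a direct sum of $\cG_L$-modules $\mu_{p^n}$. Embed it summand by summand in $D=\mup^{\oplus s}$. By Lemma \ref{lem:h2} for $L$ and Hilbert's Theorem 90, $H^2(\cG_L,Z)\to H^2(\cG_L,D)$ is injective. Since $D$ is divisible, the pushout of $0\to Z\to\tilde M_j\to S_j\to0$ along $Z\to D$ splits as a sequence of abelian groups. Its connecting map is therefore cup product with a class in
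\[
H^1(\cG_L,\Hom(S_j,D))=V\otimes\Hom(S_j,\bF_p^s).
\]
If $\Sigma$ contains the coordinates of this class, then every $w$ as in (1) lifts to $H^1(\cG_L,\tilde M_j)$. Taking corestrictions gives (1).

The kernel of restriction from $V$ to $I\cap\cG_L$ is $V^e$. The group $(I\cap\cG_L)/(I^\circ\cap\cG_L)$ is open in $I/I^\circ$, so it has only finitely many homomorphisms to $\mu_p$. This gives (2).
\end{proof}

Let $G_0\subset G$ be the inertia subgroup, of order $n$, and let $\theta:G_0\to l^\times$ be the faithful character on $\fm/\fm^2$. For an $\bF_p[G]$-module $T$, put
\[
C(T)=\{i\in\bZ/n \mid \theta^{-i}\text{ occurs in }l\otimes_{\bF_p}T(-1)\}.
\]
Let $\Omega\subset(\bZ/n)^\times$ be generated by $p$ and by the automorphisms of $G_0$ induced by $G$. Each $\Omega$-orbit in $\bZ/n$ defines an idempotent of $\bF_p[G_0]$ which is central in $\bF_p[G]$. So $T$ is a direct sum indexed by orbits, and $C(T)$ is a single orbit when $T$ is simple.

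The action on $\zeta-1$ shows that $\chi\bmod p$ equals $\theta^{e/p}=\theta^e$ on $G_0$. Hence $\Omega$ fixes $e\bmod n$, the involution $i\mapsto e-i$ permutes the orbits, and
\begin{equation}\label{eq:types}
(T\otimes T')^\flat=0\qquad\text{if }C(T')\cap(e-C(T))=\emptyset.
\end{equation}

Put $h=\lfloor e/2\rfloor+1$. Then $(V^h,V^h)=0$. Also $V^{e+1-h}=V^h$, since $p$ divides $e/2$ when $e$ is even. Call a simple $G$-module $T$ \emph{symmetric} if $C(T)=e-C(T)$. Put $c(T)=h$ if $T$ is symmetric, and $c(T)=e$ otherwise.

The next lemma is where we use that $k$ is infinite.

\begin{lem}\label{lem:generic}
Let $S$ be a simple $\bF_p[G]$-module and $X\subset V$ a finite subgroup. There exists $w\in X^\perp\otimes S(-1)$ with $\supp(\cores(w))\not\subset X+V^{c(S)}$.
\end{lem}

\begin{proof}
Represent an element of $C(S)$ by an integer in $[1,n]$, and let $i$ be its prime-to-$p$ part. Then $i\in C(S)$ and $0<i\leq n<e$. If $S$ is symmetric, we replace $i$ by $e-i$ if necessary to have $i<e/2$. So in both cases $0<i<c(S)$ and $p\nmid i$.

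The group $G$ acts semilinearly on the $l$-vector space $W=\gr^iV\otimes_{\bF_p}S(-1)$, and $W^{G_0}\neq0$. Since $p\nmid n$, there is an $s\in S(-1)$ with $u=\sum_{\sigma\in G_0}\sigma(\pi^i\otimes s)\neq0$. Take $f$ as in Lemma \ref{lem:dual} (2). For $t\in l$, choose $w_t\in V^i\cap X^\perp$ lifting $f(t)\pi^i$. The restriction of $\cores(w_t\otimes s)$ to $\cG_L$ is $\sum_{\sigma\in G}\sigma(w_t\otimes s)$. It lies in $V^i\otimes S(-1)$, and its image in $W$ is
\[
\sum_{\sigma\in\Gal(l/k)}\sigma(f(t))\,\sigma(u).
\]
This is a nonconstant polynomial in the tuple $(\sigma t)_\sigma$. These tuples are Zariski dense in affine space over $l$, because $k$ is infinite. So the expression takes infinitely many values. On the other hand, $(X+V^{c(S)})\cap V^i$ has finite image in $\gr^iV$. Hence $w=w_t\otimes s$ works for some $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:square}]
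Call $a\in H^1(\Gamma,M/M_j)$ \emph{generic} if
\[
\supp(\lambda(a))\not\subset\Sigma+V^{c(T)}
\]
for every surjection $\lambda:M/M_j\to T$ onto a simple module. By descending induction on $j$, we construct a class in $H^1(\Gamma,\tilde M)$ whose image in $H^1(\Gamma,M/M_j)$ is generic and has square equal to the image of $b$. For $j=r$ take zero.

To pass from $j$ to $j-1$, put $S=S_j$ and $M'=M/M_{j-1}$. Let $b'$ be the image of $b$ in $H^2(\Gamma,\bigwedge^2M')$, and let $a\in H^1(\Gamma,M')$ be the image of the class already constructed. By Lemma \ref{lem:sigma} (1), we may add to $a$ any class $\cores(w)$ with $w\in\Sigma^\perp\otimes S(-1)$. This does not change the image of $a$ in $H^1(\Gamma,M'/S)$.

\emph{Step 1: making $a$ generic.} Let $a_P$ be the image of $a$ in $H^1(\Gamma,M'_P)$. Apply Lemma \ref{lem:generic} to $X=\Sigma+\supp(a_P)$, and put $x=\cores(w)$. We claim that $a+x$ is generic. If $\lambda:M'\to T$ kills $S$, the condition holds by induction. Otherwise $\lambda$ maps $S$ isomorphically to $T$, and the condition holds because $\supp(\lambda(a))\subset X$.

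By Lemma \ref{lem:h2} and the projection formula, we also have
\begin{equation}\label{eq:orth}
x\cup a=0\quad\text{in }H^2(\Gamma,S\otimes M')=H^2(\Gamma,S\otimes M'_P).
\end{equation}
Replace $a$ by $a+x$.

\emph{Step 2: correcting the square.} Let $N$ be the summand of $M'_P$ belonging to the orbit $e-C(S)$, and let $a_N$ be the image of $a$ in $H^1(\Gamma,N)$. By (\ref{eq:types}) and Lemma \ref{lem:h2},
\[
H^2(\Gamma,S\otimes M')=H^2(\Gamma,S\otimes N).
\]
Every simple quotient $T$ of $N$ has $c(T)=c(S)$. Since $a$ is generic, the $G$-equivariant map $N(-1)^\vee\to V/(\Sigma+V^{c(S)})$ given by $a_N$ is nonzero on every simple submodule. Hence it is injective. In other words, the coordinates of $a_N|_{\cG_L}$ in a basis of $N(-1)$ are linearly independent modulo $\Sigma+V^{c(S)}$.

Put $i=h$ if $S$ is symmetric, and $i=1$ otherwise. In both cases $V^{e+1-i}=V^{c(S)}$. By Lemma \ref{lem:dual} (1), an element of $V^i\cap\Sigma^\perp$ can have arbitrary pairings with these coordinates. So cup product with $a_N$ maps $(V^i\cap\Sigma^\perp)\otimes S(-1)$ onto $H^2(\cG_L,S\otimes N)$. Since corestriction is surjective, every class in $H^2(\Gamma,S\otimes M')$ has the form $y\cup a$, where
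\[
y=\cores(w'),\qquad w'\in(V^i\cap\Sigma^\perp)\otimes S(-1).
\]
For all such $y$ we have $y\cup y=0$ in $H^2(\Gamma,S\otimes S)$. If $S$ is symmetric, this follows from the projection formula, as $V^h$ is $G$-stable and isotropic. Otherwise the whole group vanishes, by (\ref{eq:types}) and Lemma \ref{lem:h2}.

The sequence $S\otimes M'\to\bigwedge^2M'\to\bigwedge^2(M'/S)\to0$ remains exact after applying $H^2(\Gamma,-)$. By induction, $b'-a\wedge a$ dies in the last term. We can therefore choose $y$ as above with $2y\wedge a=b'-a\wedge a$. Then $(a+y)\wedge(a+y)=b'$.

\emph{Step 3: keeping genericity.} If $S$ is symmetric, then $\supp(y)\subset V^{c(S)}$, so $a+y$ is still generic. If $S$ is not symmetric, apply Step 1 again to $a+y$. This does not change the square, by (\ref{eq:orth}) and the vanishing of $H^2(\Gamma,S\otimes S)$. The induction is complete.

For $j=0$ we obtain a generic $a\in H^1(\Gamma,M)$ with $a\wedge a=b$. The subgroup $a(I^\circ)\subset M$ is $\Gamma$-stable. If it were proper, then $\lambda(a)$ would vanish on $I^\circ$ for some simple quotient $\lambda:M\to T$. Lemma \ref{lem:sigma} (2) would give $\supp(\lambda(a))\subset\Sigma+V^e$, contradicting genericity.
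\end{proof}

\section{Embedding Problem and Absolute Galois Group}\label{sec:3}

\subsection{Embedding Problem}

\begin{proof}[Proof of Theorem D]
Put $N_1=N$, $N_{n+1}=N_n^p[N,N_n]$ and $C_n=[N,N_n]$. The group $N$ is topologically finitely generated, so the $N_n$ are open in $N$ and have trivial intersection.

Since $C_n\subset N_{n+1}$, the subgroup $C_n/C_{n+1}$ is central in $N/C_{n+1}$. So the commutator map $N\times N_n\to C_n/C_{n+1}$ is bimultiplicative. It kills $N\times N_n^p$, and hence its values are killed by $p$. It follows that
\begin{equation}\label{eq:comm}
[N_2,N_n]\subset C_{n+1},
\end{equation}
and that $C_n/C_{n+1}$ is a quotient of $N/N_2\otimes N_n/N_{n+1}$. In particular, each $C_n$ is open in $N$.

Let $\beta_1:\Gamma\to H/C_1$ lift $\alpha$, and put
\[
M=N/N_2,\qquad I^\circ=I\cap\ker\beta_1\cap\ker\chi.
\]
Then $I/I^\circ$ is topologically finitely generated. For $n\geq2$, we will construct lifts $\beta_n:\Gamma\to H/C_n$ of $\alpha$ such that $\beta_n(I^\circ)$ surjects onto $M$ and $\beta_{n+1}\equiv\beta_n\bmod N_n$.

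We begin with $\beta_2$. The group $N/C_2$ has class at most $2$, and $\Gamma$ acts on it through $\beta_1$. Since $p$ is odd, Baer's addition $x+y=xy[x,y]^{-1/2}$ makes it a module $\tilde M$. This module surjects onto $M$, and $xy=x+y+\frac12[x,y]$. The commutator gives a surjection $\gamma:\bigwedge^2M\to C_1/C_2$.

Let $s:\Gamma\to H/C_2$ be a continuous map lifting $\beta_1$. Write $s(g)s(g')=o(g,g')s(gg')$, so that $o$ is a $2$-cocycle with values in $C_1/C_2$. For a $1$-cocycle $z:\Gamma\to\tilde M$ we have
\[
z(g)s(g)\cdot z(g')s(g')=\big(o(g,g')+\tfrac12[z(g),g\cdot z(g')]\big)\cdot z(gg')s(gg').
\]
Thus $zs$ is a homomorphism modulo $C_1$. The obstruction to lifting it to $H/C_2$ is $o+\frac12\gamma(a\wedge a)$, where $a\in H^1(\Gamma,M)$ is the image of $z$. The map $\gamma$ is surjective on $H^2$. By Proposition \ref{prop:square}, we can choose $z$ so that the obstruction vanishes and $a(I^\circ)=M$. This gives $\beta_2$.

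Now suppose that $\beta_n$ is given, with $n\geq2$. By (\ref{eq:comm}), the group $B=N_n/C_{n+1}$ is abelian and $H$ acts on it through $H/N_2$. The obstruction to lifting $\beta_n\bmod N_n$ to $H/C_{n+1}$ lies in $H^2(\Gamma,B)$. It dies in $H^2(\Gamma,N_n/C_n)$, because $\beta_n$ exists. The group $I^\circ$ lies in $\ker\chi$ and acts on $B$ through the whole of $N/N_2$. Hence $B^\flat=(N_n/C_n)^\flat$, and the obstruction vanishes by Lemma \ref{lem:h2}. This gives $\beta_{n+1}$.

The maps $\beta_n\bmod N_n$ define a lift $\beta:\Gamma\to H$ of $\alpha$. The closed subgroup $\beta(I^\circ)\subset N$ surjects onto the Frattini quotient $M$, so it equals $N$.
\end{proof}

\subsection{Absolute Galois Group}

We prove Theorem C by a back-and-forth argument, in the manner of Iwasawa's characterization of free groups of countable rank \cite{Iwa}. Objects attached to $K'$ carry a prime.

Let $\Delta=\Gal(K^t(\mup)/K)$, and let $q$ be the order of $\mup(K^t)$. We have $\chi(P)=1+q\bZ_p$, so
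\[
\Delta=\Gal(K^t/K)\times_{(\bZ/q)^\times}\bZ_p^\times.
\]
The given isomorphism therefore identifies $\Delta$ with $\Delta'$, preserving $\chi$ and the inertia subgroup $\Delta_0$. In particular it identifies $\cG_k$ with $\cG_{k'}$. The group $\Delta_0$ is abelian, and its Sylow $p$-subgroup $1+q\bZ_p$ is central in $\Delta$. Since this subgroup is procyclic and acts nontrivially on the divisible group $\mup$,
\begin{equation}\label{eq:delta}
H^i(\Delta_0,\mup)=0\qquad(i\geq1).
\end{equation}

A \emph{level} is a profinite group $H$ with a surjection $H\to\Delta$ whose kernel is a finite $p$-group. We write $H_0$ for the preimage of $\Delta_0$. It is topologically finitely generated.

The groups $H^i(H_0,\mup)$ are finite. Indeed, a Sylow $p$-subgroup of $H_0$ is an extension of $\bZ_p$ by a finite group, so it has finite cohomology with coefficients in $\mu_{p^n}$. It also has a central element $\sigma$ with $\chi(\sigma)\neq1$, and $\chi(\sigma)-1$ kills its cohomology with coefficients in $\mup$.

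Given homomorphisms $\Gamma\to H$ and $\Gamma'\to H$ over $\Delta$, pullback and the two valuations give maps $v,v':H^1(H_0,U(1))\to U$. A level $H$ with surjections $\alpha:\Gamma\to H$ and $\alpha':\Gamma'\to H$ over $\Delta$ is \emph{balanced} if
\begin{enumerate}
\item[(a)] for every finite $p$-primary $H$-module $M$, the maps $\alpha^*$ and $\alpha'^*$ have the same kernel on $H^2(H,M)$;
\item[(b)] some $\kappa\in H^1(H_0,\mu_p)$ satisfies $v(\kappa)\neq0$ and $v'(\kappa)\neq0$.
\end{enumerate}

\begin{lem}\label{lem:compare}
Suppose that the surjections $\alpha,\alpha'$ lift along a map of levels $F\to H$ over $\Delta$. Suppose also that
\begin{enumerate}
\item $H^2(H_0,\mup)\to H^2(F_0,\mup)$ is zero;
\item $v'=cv$ on $H^1(F_0,\mup)$ for some $c\in\bZ_p^\times$.
\end{enumerate}
Then $H$ satisfies \emph{(a)}.
\end{lem}

\begin{proof}
Both inertia groups surject onto $H_0$, so $M^\flat$ is the same for $\Gamma$ and $\Gamma'$. By Lemma \ref{lem:h2} (1), we may assume that $M=U(1)$ for a finite $\cG_k$-module $U$.

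Embed $U$ in a module $U_1$ coinduced from a divisible $p$-group $D$, from the trivial subgroup of $\cG_k$. Put $U_2=U_1/U$. Shapiro's lemma gives $H^2(H,U_1(1))=H^2(H_0,D(1))$, and likewise for $F$. So by (1), the pullback to $F$ of any $x\in H^2(H,U(1))$ is a coboundary $\delta y$, with $y\in H^1(F,U_2(1))$.

As an abelian group, $U_2$ is a direct sum of copies of $\bQ_p/\bZ_p$. Hence $v'(y)=cv(y)$ by (2), and
\[
\partial'(\alpha'^*x)=\pm\delta v'(y)=\pm c\,\delta v(y)=\pm c\,\partial(\alpha^*x).
\]
We conclude by Lemma \ref{lem:h2} (2).
\end{proof}

\begin{lem}\label{lem:start}
There exists a balanced level.
\end{lem}

\begin{proof}
We have $H^1(\Delta_0,\bF_p)=\bF_p$ with trivial $\cG_k$-action, and $H^2(\cG_k,\bF_p)=0$. So there is a homomorphism $\lambda:\Delta\to\bF_p$ which is nonzero on $\Delta_0$. It cuts out totally ramified extensions $K_1/K$ and $K_1'/K'$ of degree $p$. Put
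\[
Y=\mu_p\otimes\bF_p[\Delta/\ker\lambda],\qquad F=Y\rtimes\Delta,\qquad H=\mu_p\rtimes\Delta.
\]
The augmentation $Y\to\mu_p$ gives a map $F\to H$. Let $\kappa\in H^1(H,\mu_p)$ be the tautological class.

By Shapiro's lemma, $H^1(\Gamma,Y)=K_1^\times/K_1^{\times p}$, and the augmentation induces the norm. A cocycle representing a uniformizer of $K_1$ defines a homomorphism $\Gamma\to F$. The pullback of $\kappa$ is then the class of a uniformizer of $K$. Define $\Gamma'\to F$ in the same way, so that $v(\kappa)=v'(\kappa)\neq0$.

The map $\Gamma\to H$ is surjective. Otherwise the class of that uniformizer would come from $\Delta$, and would have valuation zero by (\ref{eq:delta}). The same applies to $\Gamma'$.

It remains to check the hypotheses of Lemma \ref{lem:compare}. By (\ref{eq:delta}) and the Hochschild--Serre spectral sequence,
\[
H^1(F_0,\mup)=\Hom_{\Delta_0}(Y,\mup),\qquad
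H^2(H_0,\mup)=H^1(\Delta_0,\Hom(\mu_p,\mup)).
\]
For the second equality we also use $H^2(\bZ/p,\bQ_p/\bZ_p)=0$. The first group is generated by the image of $\kappa$, so $v=v'$ on it. The second is generated by the image of $\lambda\cup\kappa$. On $F$, the class $\kappa$ comes from $H^1(F,Y)$, so it is a corestriction from the kernel of $\lambda$. Thus $\lambda\cup\kappa$ vanishes on $F$.
\end{proof}

\begin{lem}\label{lem:extend}
Let $(H,\alpha,\alpha')$ be balanced, and suppose that $\alpha$ factors through a surjection of $\Gamma$ onto a level $\tilde H$. Then $\alpha'$ lifts to a surjection $\Gamma'\to\tilde H$ which makes $\tilde H$ balanced.
\end{lem}

\begin{proof}
Let $\hat H$ be any level which is a quotient of $\Gamma$ dominating $H$, and put $N=\ker(\hat H\to H)$. The class of the extension $\hat H/[N,N]\to H$ dies on $\Gamma$. By (a) it dies on $\Gamma'$. By Theorem D, $\alpha'$ lifts to a surjection $\Gamma'\to\hat H$.

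We will choose $\hat H$ above $\tilde H$ so large that the induced surjection $\Gamma'\to\tilde H$ satisfies (a). Condition (b) is inherited from $H$. If the order of $\cG_k$ is prime to $p$, then $H^2(\Gamma,M)=H^2(\Gamma',M)=0$ for all $M$ by Lemma \ref{lem:h2}, and we take $\hat H=\tilde H$.

Assume now that $p$ divides the order of $\cG_k$. Since $\mathrm{cd}_p\,\cG_k\leq1$, its Sylow $p$-subgroups are infinite, and characters of order $p$ of its open subgroups lift to $\bZ/p^n$. So, for every $n$, each open subgroup of $\cG_k$ contains an open subgroup surjecting onto $\bZ/p^n$.

The group $\Gamma$ is the inverse limit of its quotient levels, and $H^2(I,\mup)=0$. Hence there is a quotient level $F$ above $\tilde H$ such that the finite group $H^2(\tilde H_0,\mup)$ dies on $F_0$.

Let $p^n$ kill the finite group $H^1(F_0,\mup)$. Let $a$ be an element of this group with $v(a)=0$, and lift it to $H^1(F_0,\mu_{p^n})$. The lift extends to a class $\tilde a$ on an open subgroup $F_a\supset F_0$ of $F$. After shrinking $F_a$, we can choose a surjection $\nu:F_a/F_0\to\bZ/p^n$. The preimage of $F_a$ in $\Gamma$ is the absolute Galois group of an unramified extension of $K$. There the class $\nu\cup\tilde a$ has residue $\pm v(\tilde a)\nu=0$, so it vanishes by Lemma \ref{lem:h2}. It therefore already vanishes on the preimage of $F_a$ in some quotient level $\hat H$ above $F$. We choose one $\hat H$ which works for all of the finitely many $a$.

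Take $\Gamma'\to\hat H$ as in the first paragraph. Each class $\nu\cup\tilde a$ dies on the preimage of $F_a$ in $\Gamma'$. Taking residues gives $v'(\tilde a)\nu=0$, and so $v'(a)=0$. Thus $\ker v\subset\ker v'$ on $H^1(F_0,\mup)$. Hence $v'=cv$ on this group for some $c\in\bZ_p$, and $c$ is a unit by (b). Lemma \ref{lem:compare} now applies to $F\to\tilde H$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The residue fields are countable, so $K$ and $K'$ have only countably many finite extensions by Krasner's lemma. Thus $\Gamma$ and $\Gamma'$ have cofinal sequences of quotient levels. Start with Lemma \ref{lem:start}, and apply Lemma \ref{lem:extend} to $\Gamma$ and to $\Gamma'$ in turn. We obtain a tower of balanced levels which is cofinal for both groups. Its inverse limit is isomorphic over $\Delta$ to both $\Gamma$ and $\Gamma'$.
\end{proof}

\section{Galois Deformation Ring}\label{sec:4}

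\subsection{Lifting to a Factorial Ring}

\begin{lem}\label{lem:jsquare}
Let $S\in\cC$ be noetherian and $J\subsetneq S$ an open ideal. Let $\psi:\Gamma\to S^\times$ have topologically finitely generated image. If $\rho:\Gamma\to\GL_d(S/J)$ lifts to $S/J^2$ with determinant $\psi$, then it lifts to $S$ with determinant $\psi$.
\end{lem}

\begin{proof}
For an ideal $J'$, write $\SL_d(J')=\ker(\SL_d(S)\to\SL_d(S/J'))$. Put $N=\SL_d(J)$ and $\fm=\fm_S$. The commutator map
\[
N\times\SL_d(J\fm^n)\to\SL_d(J^2\fm^n)/\SL_d(J^2\fm^{n+1})
=\mathfrak{sl}_d(\bF)\otimes_\bF(J^2\fm^n/J^2\fm^{n+1})
\]
is given by the Lie bracket and by multiplication in $S$. Since $p>2$, the Lie algebra $\mathfrak{sl}_d(\bF)$ is perfect. So the values generate the target for all $n\geq0$. Hence $[N,N]=\SL_d(J^2)$, which is open in $N$.

The pair $(\rho,\psi)$ is a homomorphism to
\[
\GL_d(S)/N=\GL_d(S/J)\times_{(S/J)^\times}S^\times.
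\]
By hypothesis it lifts to $\GL_d(S)/[N,N]$. Apply Theorem D.
\end{proof}

For example, take $S=\cO[\sqrt\varpi]$ and $J=(\sqrt\varpi)$. Then $S/J^2$ is an $\bF$-algebra. So every $\bar\rho$ lifts to $\cO[\sqrt\varpi]$, with any prescribed determinant in $\cO^\times$ lifting $\det\bar\rho$.

\begin{prop}\label{prop:lift}
Let $\Lambda\in\cC$ be noetherian, and let $\psi:\Gamma\to\Lambda^\times$ have topologically finitely generated image. Let $A\in\cC$ be a $\Lambda$-algebra of finite cardinality, and let $\rho_A:\Gamma\to\GL_d(A)$ have determinant $\psi$. Then there are a noetherian $\Lambda$-algebra $S\in\cC$ and a surjection $S\to A$ of $\Lambda$-algebras such that
\begin{enumerate}
\item $\rho_A$ lifts to $S$ with determinant $\psi$;
\item $S$ is flat over $\Lambda$;
\item $S\otimes_\Lambda\Lambda'$ is factorial for every regular local ring $\Lambda'$ finite over $\Lambda$.
\end{enumerate}
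\end{prop}

\begin{proof}
Write $A=Q/(g_1,\dots,g_r)$, where $Q$ is a power series ring over $\Lambda$ in finitely many variables. Put $s=r+2$ and
\[
S=Q[\![y_{ij},z_{ij}]\!]_{i\leq r,\,j\leq s}\,/\,(f_1,\dots,f_r),\qquad
f_i=g_i-\sum_{j=1}^sy_{ij}z_{ij}.
\]
Map $S$ onto $A$ by sending the $y_{ij}$ and $z_{ij}$ to zero, and let $J$ be the kernel. Each $g_i$ lies in $J^2$. So $Q\to S/J^2$ induces a $\Lambda$-algebra section of $S/J^2\to A$, and Lemma \ref{lem:jsquare} gives (1).

Modulo $\fm_Q$, the $f_i$ are nonzero quadratic forms in disjoint sets of variables, so they form a regular sequence. By \cite[Corollary to Theorem 22.5]{Mat}, the $f_i$ themselves form a regular sequence, and $S$ is flat over $Q$. This gives (2).

The ring $S\otimes_\Lambda\Lambda'$ has a presentation of the same form over $\Lambda'$. So for (3) we may assume that $Q$ is regular. Then $S$ is a complete intersection of dimension $\dim Q+2rs-r$. Suppose that a prime of $S$ omits, for each $i$, one of the variables $y_{ij},z_{ij}$. Then the Jacobian matrix of the $f_i$ has an invertible diagonal $r\times r$ submatrix there, and $S$ is regular at that prime.

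For fixed $i$, the locus where all $y_{ij}$ and $z_{ij}$ vanish has dimension at most $\dim Q+2(r-1)s$. Its codimension is therefore at least $2s-r\geq4$. A local complete intersection which is regular in codimension at most $3$ is factorial, by Grothendieck's theorem \cite[XI, 3.14]{SGA2}.
\end{proof}

\begin{lem}\label{lem:limit}
Let $R'\in\cC$. Suppose that every continuous surjection of $R'$ onto a finite ring factors through a morphism $R'\to S$ in $\cC$ with $S$ reduced (resp.\ $\cO$-flat, resp.\ a factorial domain). Then $R'$ has the same property.
\end{lem}

\begin{proof}
Any finite set of nonzero elements of $R'$ remains nonzero in some finite quotient, and hence in some $S$. This proves the first two cases. It also shows that $R'$ is a domain in the third case, which we now consider.

A nonzero element survives in a finite quotient, so it does not lie in $\fm_{R'}^n$ for large $n$. It is therefore a unit or a finite product of irreducible elements. It remains to show that irreducible elements are prime.

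Suppose that $ab=cd$ in $R'$, and consider the equations
\[
a=wx,\qquad b=yz,\qquad c=wy,\qquad d=xz.
\]
They have a solution in each factorial ring $S$, with $w=\gcd(a,c)$. Hence they have a solution in each finite discrete quotient of $R'$, and so in $R'$ by compactness. If $c$ is irreducible, then $y$ or $w$ is a unit. So $c$ divides $a$ or $b$.
\end{proof}

\subsection{Components and Semi-stable Locus}

\begin{lem}\label{lem:ab}
Let $p^m$ be the order of $\mup(K^{\mathrm{ur}})$. Then $\Pit$ is closed and killed by $p^m$, and $\Pi$ is the direct product of $\Pit$ and a product of copies of $\bZ_p$. The Pontryagin dual of $\Pit$ is $H^1(\cG_k,\bZ/p^m(-1))$.
\end{lem}

\begin{proof}
The module $(\bZ/p^n)^\flat$ is killed by $p^m$, and hence so is $H^2(\Gamma,\bZ/p^n)$. It follows that the divisible group $H^2(\Gamma,\bQ_p/\bZ_p)$ is zero. So the dual $D=H^1(\Gamma,\bQ_p/\bZ_p)$ of $\Pi$ satisfies $D/p^nD=H^2(\Gamma,\bZ/p^n)$. Thus $p^mD$ is divisible, and $D\cong p^mD\oplus D/p^mD$. Now dualize and apply Lemma \ref{lem:h2} (2).
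\end{proof}

For example, if $K=W(k)[\frac1p](\zeta)$, then the characters $\eta$ in Theorem A are indexed by $k/\wp k$, which may be infinite.

\begin{proof}[Proof of Theorem A]
For (2), apply Proposition \ref{prop:lift} to the finite quotients of $R^\psi$ with $\Lambda=\cO$, and to those of $R^\psi/\varpi$ with $\Lambda=\bF$. By universality, each quotient map factors through the resulting ring $S$. Lemma \ref{lem:limit} gives the assertion.

For (1), write the universal determinant as $[\det\bar\rho]\,\xi$, where $[\ ]$ is the Teichm\"uller lift and $\xi:\Pi\to1+\fm_R$. Let $R\to A$ be a morphism to a finite ring. By Lemma \ref{lem:ab}, the image of $\xi$ in $A$ factors through a quotient $T\times\bZ_p^a$ of $\Pi$, with $T$ a finite quotient of $\Pit$. Apply Proposition \ref{prop:lift} to
\[
\Lambda=\cO[T][\![\bZ_p^a]\!],
\]
with $\psi$ equal to $[\det\bar\rho]$ times the tautological character. The ring $\Lambda$ embeds in a finite product of regular local rings $\cO_j[\![\bZ_p^a]\!]$, each finite over $\Lambda$ and flat over $\cO$. By flatness, $S$ embeds in a finite product of $\cO$-flat domains. So $S$ is reduced and $\cO$-flat, and the same holds for $R$ by Lemma \ref{lem:limit}.

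The ring $S[\frac1p]$ is reduced and Jacobson, and its residue fields at maximal ideals are finite over $E$. So the kernels of the points of $S$ have intersection zero. By compactness, the intersection of finitely many of them lies in $\ker(S\to A)$. The quotient of $S$ by this intersection is a reduced finite flat $\cO$-algebra. This completes (1).

For (3), let $\fp_\eta$ be the closed ideal generated by the elements $\xi(t)-\eta(t)$ with $t\in\Pit$, and put $R_\eta=R/\fp_\eta$. Apply Proposition \ref{prop:lift} to the finite quotients of $R_\eta$ with $\Lambda=\cO[\![\bZ_p^a]\!]$, taking for $\psi$ the product of $[\det\bar\rho]$, $\eta$ and the tautological character. For $R_\eta/\varpi$, use $\Lambda=\bF[\![\bZ_p^a]\!]$. By Lemma \ref{lem:limit}, both rings are factorial domains and $R_\eta$ is $\cO$-flat. In particular the $\fp_\eta$ are prime. They are pairwise incomparable, because $\fp_\eta\cap\cO=0$.

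Let $\fp$ be any closed prime of $R$, and let $t\in\Pit$. In the domain $R/\fp$, the element $\xi(t)$ is the image of a $p$-power root of unity in $\cO$. If $\varpi\in\fp$, it follows that $\fp$ contains $\fp_\eta$ for the trivial character. If $\varpi\notin\fp$, these roots of unity define a continuous character $\eta$, and $\fp\supset\fp_\eta$. So the $\fp_\eta$ are exactly the minimal closed primes.
\end{proof}

\begin{proof}[Proof of Theorem B]
We use the following theorem from \cite{BIP1} and \cite{BIP2}: over a finite extension of $\bQ_p$, every framed deformation ring is reduced and $\cO$-flat, and its crystalline points are Zariski dense. This covers finite residue fields, so we keep the assumption that $k$ is infinite.

Suppose first that $k$ is algebraic over $\bF_p$. By Krasner's lemma, $K$ is the completion of an unramified tower $\bigcup K_n$ of finite extensions of $\bQ_p$, and $\Gamma=\bigcap\cG_{K_n}$. Let $A$ be a finite quotient of $R$. The corresponding representation extends to some $\cG_{K_n}$. So $R\to A$ factors through a framed deformation ring $R_n$ for $\cG_{K_n}$. Crystalline points of $R_n$ restrict to crystalline points of $R$. Hence an element of $R$ which vanishes at all crystalline points is zero in $R_n$, and so in $A$. Since $A$ is arbitrary, the element is zero.

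Now suppose that $k$ is not algebraic over $\bF_p$. Let $\bar\bQ_p$ be the algebraic closure of $\bQ_p$ in $\bar K$, and let $J_K$ be the kernel of $I\to\cG_{\bQ_p}$.

Every semi-stable character $\psi:\Gamma\to E'^\times$, with $E'/\bQ_p$ finite, is trivial on $J_K$. To see this, take $E'\subset\bar\bQ_p$ Galois over $\bQ_p$. Over $KE'$, the character $\psi$ has the same labelled Hodge--Tate weights as a product of integer powers of conjugates of a Lubin--Tate character of $E'$. The quotient is semi-stable with all weights zero, so it is unramified. Both factors are trivial on $J_K$.

Next we find a homomorphism $\lambda:\Gamma\to\bF_p$ which is nontrivial on $J_K$. Put $K_0=W(k)[\frac1p]$, and apply Section \ref{sec:hilbert} to $L=K_0(\zeta)$ and $\pi=\zeta-1$. The group $\Hom(\cG_{K_0},\bF_p)$ is the eigenspace of $V$ on which $\Gal(L/K_0)$ acts by $\chi$. This eigenspace lies in $V^1$ and surjects onto $\gr^1V=k$.

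If a class in this eigenspace vanishes on $J_{K_0}$, then over $K_0^{\mathrm{ur}}(\zeta)$ it comes from $\bQ_p^{\mathrm{ur}}(\zeta)^\times$. Its image in $k$ is then algebraic over $\bF_p$. Since $k/(k\cap\bar\bF_p)$ is infinite, $\Hom(\cG_{K_0},\bF_p)$ has infinite image in $\Hom(J_{K_0},\bF_p)$. Only finitely many elements of this image vanish on the open subgroup $J_K$. This gives $\lambda$.

Choose $g\in J_K$ with $\lambda(g)\neq0$, and let $f=\det\rho^{\mathrm{univ}}(g)-1\in R$. Then $f$ vanishes at every semi-stable point. Apply Proposition \ref{prop:lift} with
\[
\Lambda=\bF[\epsilon]/(\epsilon^2),\qquad\psi=(1+\epsilon\lambda)\det\bar\rho,\qquad A=\bF.
\]
We obtain a map $R\to S$, with $S$ faithfully flat over $\Lambda$, which sends $f$ to $\psi(g)-1\neq0$. So $f\neq0$. Since $R$ is reduced by Theorem A, the semi-stable points are not Zariski dense.
\end{proof}

\begin{thebibliography}{SGA2}

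\bibitem[BK]{BK} S. Bloch and K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES \textbf{63} (1986).

\bibitem[BIP1]{BIP1} G. B\"ockle, A. Iyengar and V. Pa\v{s}k\=unas, \emph{On local Galois deformation rings}, Forum Math. Pi \textbf{11} (2023); arXiv:2110.01638.

\bibitem[BIP2]{BIP2} G. B\"ockle, A. Iyengar and V. Pa\v{s}k\=unas, \emph{Zariski density of crystalline points}, Proc. Natl. Acad. Sci. USA \textbf{120} (2023).

\bibitem[dSL]{dSL} B. de Smit and H. W. Lenstra, \emph{Explicit construction of universal deformation rings}, in Modular forms and Fermat's last theorem, Springer, 1997.

\bibitem[FV]{FV} I. Fesenko and S. Vostokov, \emph{Local fields and their extensions}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[ILF]{ILF} V. Ishkhanov, B. Lur'e and D. Faddeev, \emph{The embedding problem in Galois theory}, Amer. Math. Soc., 1997.

\bibitem[Iwa]{Iwa} K. Iwasawa, \emph{On solvable extensions of algebraic number fields}, Ann. of Math. \textbf{58} (1953).

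\bibitem[JW]{JW} U. Jannsen and K. Wingberg, \emph{Die Struktur der absoluten Galoisgruppe $\mathfrak p$-adischer Zahlk\"orper}, Invent. Math. \textbf{70} (1982).

\bibitem[Kis]{Kis} M. Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[Koc]{Koc} H. Koch, \emph{The Galois group of a $p$-closed extension of a local field}, Soviet Math. Dokl. \textbf{19} (1978).

\bibitem[Lab]{Lab} J. Labute, \emph{Demu\v{s}kin groups of rank $\aleph_0$}, Bull. Soc. Math. France \textbf{94} (1966).

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem[MW]{MW} J. Min\'a\v{c} and R. Ware, \emph{Demu\v{s}kin groups of rank $\aleph_0$ as absolute Galois groups}, Manuscripta Math. \textbf{73} (1991).

\bibitem[Moo]{Moo} Y. S. Moon, \emph{Potentially semi-stable deformations of specified Hodge-Tate type and Galois type}, arXiv:1609.08570.

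\bibitem[Se1]{Se1} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Win]{Win} K. Wingberg, \emph{On the embedding problem with non-abelian kernel}, preprint, Heidelberg, 2010.

\end{thebibliography}

\end{document}
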